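\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\def\ind{{\mathbf 1}}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\e{\varepsilon}
\newcommand{\Rd}{\R^4_\uparrow}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\DSV}{\textsf{DSV}}

\title{A short proof of the three-halves variation of directed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 82B23, 82C22}
\keywords{Directed landscape, geodesic, variation, coalescence, R\'enyi mixing}

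\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dauvergne, Sarkar and Vir\'ag on the $3/2$-variation of geodesics in the directed landscape and the cubic variation of their weights. The proof covers all leftmost geodesics simultaneously and identifies both constants.

We use the invariance of Brownian motion in place of regularity theorems for the Airy process and the KPZ fixed point. We obtain asymptotic independence by covering a geodesic with rational geodesics in disjoint time strips.
\end{abstract}

\maketitle

\section{Introduction}

The scaling exponents predicted by Kardar, Parisi and Zhang \cite{KPZ} are exact symmetries of the directed landscape $\cL$, the limit of Brownian last passage percolation found by Dauvergne, Ortmann and Vir\'ag \cite{DOV}. This is a random continuous real function on
$$
\Rd=\{(x,s;y,t)\in\R^4:s<t\},
$$
and $\cL(x,s;y,t)$ plays the role of a passage time from position $x$ at time $s$ to position $y$ at time $t$. A continuous path $\pi:[s,t]\to\R$, with space-time positions $\bar\pi(r)=(\pi(r),r)$, has \textbf{length}
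$$
\ell(\pi)=\inf\sum_{i=1}^k\cL(\bar\pi(r_{i-1});\bar\pi(r_i)),
$$
where the infimum runs over all partitions $s=r_0<\dots<r_k=t$. It is a \textbf{geodesic} when $\ell(\pi)=\cL(\bar\pi(s);\bar\pi(t))$, in which case all partitions give the same sum. For $u=(x,s;y,t)\in\Rd$, let $\pi_u$ be the \textbf{leftmost}, that is, pointwise smallest, geodesic from $(x,s)$ to $(y,t)$. Its \textbf{weight function} is $W_u(r)=\cL(x,s;\bar\pi_u(r))$, with $W_u(s)=0$.

In time $\e$, a geodesic moves by about $\e^{2/3}$ and its weight changes by about $\e^{1/3}$. Dauvergne, Sarkar and Vir\'ag \cite{DSV}, henceforth \DSV, made this precise through the variations
$$
V_{\alpha,\e}(h)=\sum_{r\in[a,b-\e]\cap\e\Z}|h(r+\e)-h(r)|^\alpha,\qquad h:[a,b]\to\R.
$$
To describe their limit, let $B$ be a standard two-sided Brownian motion and let $R=|\beta|$ be a two-sided Bessel-$3$ process, where $\beta$ is a standard two-sided Brownian motion in $\R^3$. Take $B,\beta,\cL$ independent and set
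\begin{equation}\label{E:H}
H(x,y)=B(x)-R(x)+\cL(x,0;y,1)-B(y)-R(y).
\end{equation}
We will see in Section \ref{S:bessel} that $H$ almost surely has exactly one maximizer $(X,Y)$. Let $\Gamma$ be a \textbf{geodesic from $(B-R,0)$ to $(-B-R,1)$}, meaning a path on $[0,1]$ that maximizes
$$
(B-R)(\Gamma(0))+\ell(\Gamma)+(-B-R)(\Gamma(1)).
$$
Equivalently, $\Gamma$ is a geodesic from $(X,0)$ to $(Y,1)$.

\begin{theorem}[Variations; Theorem 1.3 of \DSV]\label{T:main}
The constants $\nu=\E|\Gamma(1)-\Gamma(0)|^{3/2}$ and $\mu=\E|\ell(\Gamma)|^3$ are finite. Along some deterministic sequence $\e_n\to0$, almost surely,
$$
V_{3/2,\e_n}(\pi_u|_{[a,b]})\to(b-a)\nu,\qquad V_{3,\e_n}(W_u|_{[a,b]})\to(b-a)\mu
$$
simultaneously for all $u=(x,s;y,t)\in\Rd$ and all $[a,b]\subset(s,t)$.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{T:main}. We deduce it from a law of large numbers for the \textbf{rescaled increments}
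$$
\Delta_\e\pi(r)=\Big(\e^{-2/3}\big(\pi(r+\e)-\pi(r)\big),\ \e^{-1/3}\cL\big(\bar\pi(r);\bar\pi(r+\e)\big)\Big),
$$
whose limit in law is
$$
\Delta=\big(\Gamma(1)-\Gamma(0),\ \ell(\Gamma)\big)=\big(Y-X,\ \cL(X,0;Y,1)\big).
$$

\begin{theorem}[Law of large numbers for increments]\label{T:lln}
Fix $u=(x,s;y,t)\in\Rd$ and $[a,b]\subset(s,t)$. If $\phi:\R^2\to\R$ is Borel and $|\phi|$ is bounded by a polynomial, then
$$
\e\sum_{r\in[a,b-\e]\cap\e\Z}\phi(\Delta_\e\pi_u(r))\to(b-a)\,\E\phi(\Delta)
$$
in probability as $\e\to0$.
\end{theorem}

Both theorems are proven in Section \ref{S:variations}. The proof in \DSV\ has three main parts: convergence of the whole environment around a geodesic point, asymptotic independence by resampling a strip of the landscape, and uniform tail bounds for increments. These occupy Sections 4--8 there. They rely on Brownian absolute continuity of the KPZ fixed point \cite{SV}, on $L^p$ bounds for the Brownian density of the Airy process \cite{CHH}, and on two-point estimates for that process \cite{DV}. We use none of these inputs, thanks to two observations.

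First, Brownian boundary conditions suffice. If we evolve one Brownian motion forward from time $s$ and another backward from time $t$, then the profiles at all intermediate times are exactly Brownian. A single computation, done in Section \ref{S:bessel}, gives both the limit and the moments of the increments in this setting. Given $\cL$, with positive probability the two Brownian motions have high peaks at $x$ and $y$, and then they select the geodesic $\pi_u$. Since $\pi_u$ depends on $\cL$ alone, we need no lower bound on this probability. This is Section \ref{S:one}.

Second, a one-point limit that survives conditioning on any fixed event already implies asymptotic independence. Near two distinct times, $\pi_u$ coincides with two geodesics that have rational endpoints and lie in disjoint time strips. Any fixed pair of such geodesics is independent, and there are only countably many pairs to condition on. This is Section \ref{S:two}.

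We do not reprove the other results of \DSV: the limit of the full environment, the compressed exponential tails, the sharpness of the H\"older exponents, and convergence of the variations of one fixed geodesic up to its endpoints.

\medskip
\noindent{\bf Related work.}
Several ideas below are taken from \DSV. These are the splitting of two profiles into a Bessel sum and a Brownian difference, the control of maximizers of $H$ by comparison with $H(0,0)$, the use of a square-integrable meander density, the second moment computation, and the covering of leftmost geodesics by rational ones. We prove each of these in the form we need. In \DSV\ the covering serves to pass from one geodesic to all of them, whereas here it also gives independence. As in that paper, it rests on a theorem of Bates, Ganguly and Hammond \cite{BGH}. Bhatia \cite{Bh23} and Dauvergne \cite{Da} later extended the covering to arbitrary geodesics.

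Limits that survive conditioning are called mixing, after R\'enyi \cite{Re}. Ivanovs \cite{Iv} proved mixing convergence for L\'evy processes viewed from their maximum, and Dauvergne \cite[Section 7]{Da} used the mixing property of Brownian scaling to study geodesic networks. Tassopoulos and Sarkar \cite{TS} add a tall bump to the boundary data and apply the Cameron--Martin theorem in order to compare the laws of different geodesic segments. Lemma \ref{L:peak} uses the same device.

Transferring a statement from a stationary model to a finite geodesic is also a familiar strategy. See Martin, Sly and Zhang \cite{MSZ} for empirical environments in exponential last passage percolation, and Bhatia \cite{Bh22} for exceptional points on a directed geodesic. Basu and Bhatia \cite{BB} prove a variation theorem for a Peano curve built from geodesic trees.

\section{Preliminaries}

This section lists the four results that we quote. Write $\cS(x,y)=\cL(x,0;y,1)$ for the \textbf{Airy sheet}, and let
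$$
\lambda(x,y)=\log(3+\max(|x|,|y|)).
$$

\begin{theorem}[Definition 10.1, Lemma 10.2, Corollary 10.7, Theorem 12.1 and Lemma 13.2 of \cite{DOV}]\label{T:DOV}
The directed landscape has the following properties.
\begin{enumerate}[(i)]
\item Its restrictions to time intervals with disjoint interiors are independent. Almost surely, for all $x,y$ and $s<r<t$,
$$
\cL(x,s;y,t)=\max_z\big(\cL(x,s;z,r)+\cL(z,r;y,t)\big).
$$
\item Its law is preserved by translations of space and time and by the flip $(x,s;y,t)\mapsto(-y,-t;-x,-s)$. The function $\cL(\cdot,0;\cdot,\e)$ has the law of
$$
\cS^\e(x,y)=\e^{1/3}\cS(\e^{-2/3}x,\e^{-2/3}y).
$$
\item For each compact subset of $\{(s,t):s<t\}$ there is a random $C$ with all moments finite such that, for $(s,t)$ in this set and all $x,y$,
$$
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C\lambda(x,y)^2.
$$
\item Almost surely, leftmost and rightmost geodesics exist for all $u\in\Rd$. For fixed $u$, the geodesic is almost surely unique.
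\end{enumerate}
\end{theorem}

\begin{theorem}[Theorem 1.18 of \cite{BGH}]\label{T:BGH}
Almost surely, every compact subset of $\Rd$ admits a $\delta>0$ with the following property. Any two geodesics on the same time interval, with endpoints in this set and at uniform distance less than $\delta$, agree at some time.
\end{theorem}

The next result is the invariance of Brownian motion for the KPZ fixed point \cite{MQR}, written in terms of $\cL$ by means of \cite{NQR}. See \cite[Section 2.3]{BSS} for this formulation.

\begin{theorem}\label{T:inv}
Let $f$ be a two-sided Brownian motion of diffusion parameter $2$, independent of $\cL$. For $s<r$, let $f_r(y)=\max_x(f(x)+\cL(x,s;y,r))$. Then $f_r-f_r(0)$ has the same law as $f$.
\end{theorem}

The last result combines the decomposition of Brownian motion at its maximum into two meanders, due to Denisov \cite{De}, with the density of a meander relative to a Bessel process, due to Imhof \cite{Im}.

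\begin{theorem}\label{T:DI}
Let $A$ be a standard two-sided Brownian motion independent of $R$, and let $I=[-K,K]$. Almost surely, $A$ has a unique maximizer $T$ on $I$, and $|T|<K$. The law of the pair $\big(T,(A(T)-A(T+z))_{z\in I-T}\big)$ has density
$$
\rho(T,R)=c\,\frac{\sqrt{K+T}}{R(-K-T)}\,\frac{\sqrt{K-T}}{R(K-T)}
$$
with respect to the law of $(T,R|_{I-T})$, where $c>0$ is a normalizing constant.
\end{theorem}

We only use that $\rho>0$ and that $\E\rho^2=c^2(\E R(1)^{-2})^2<\infty$.

Finally, for uniformly bounded random variables $Z_\e$, we write $Z_\e\wto0$ if $\E[UZ_\e]\to0$ as $\e\to0$ for every $U\in L^2$. If the $Z_\e$ are measurable with respect to a $\sigma$-field $\cG$ for all small $\e$, then by conditioning on $\cG$ it is enough to check this for a set of $U$ whose span is dense in $L^2(\cG)$.

\section{Geodesics with nearby endpoints}

In this section we fix a realization of $\cL$ for which the almost sure statements of Theorems \ref{T:DOV} and \ref{T:BGH} hold. Length is additive under concatenation. Hence a segment of a geodesic is a geodesic, and exchanging it for another geodesic with the same endpoints gives a geodesic again. This has two consequences.
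\begin{enumerate}[(a)]
\item Segments of leftmost geodesics are leftmost. In particular, two leftmost geodesics that agree at two times agree in between.
\item If $x\le x'$ and $y\le y'$, then $\pi_{(x,s;y,t)}\le\gamma$ for every geodesic $\gamma$ from $(x',s)$ to $(y',t)$. Otherwise we could splice an excursion of $\gamma$ into $\pi_{(x,s;y,t)}$ and move it further left.
\end{enumerate}

\begin{lemma}\label{L:coal}
Let $u=(x,s;y,t)\in\Rd$ and $[a,b]\subset(s,t)$. There is $\eta>0$ such that $\pi_{(x',s;y',t)}=\pi_u$ on $[a,b]$ whenever $x'\in[x-\eta,x]$ and $y'\in[y-\eta,y]$. If $\pi_u$ is the only geodesic with its endpoints, then we may allow all $x'\in[x-\eta,x+\eta]$ and $y'\in[y-\eta,y+\eta]$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the leftmost geodesic from $(x-1/n,s)$ to $(y-1/n,t)$, and let $r\in(s,t)$. By (b), $\gamma_n(r)$ increases to some $z\le\pi_u(r)$. Continuity of $\cL$ gives $\cL(x,s;z,r)+\cL(z,r;y,t)=\cL(u)$, so some geodesic from $(x,s)$ to $(y,t)$ passes through $(z,r)$. As $\pi_u$ is leftmost, $z=\pi_u(r)$. By Dini's theorem, $\gamma_n\to\pi_u$ uniformly on $[s,t]$.

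By Theorem \ref{T:BGH}, some $\gamma_n$ meets $\pi_u$ during both $[s,a]$ and $[b,t]$. By (a), the two agree on $[a,b]$. Set $\eta=1/n$. Then (b) shows that $\pi_{(x',s;y',t)}\ge\pi_u$ on $[a,b]$ whenever $x'\ge x-\eta$ and $y'\ge y-\eta$. It also gives the opposite inequality when $x'\le x$ and $y'\le y$, which proves the first claim.

If $\pi_u$ is unique, it is also rightmost. After decreasing $\eta$, the same argument with rightmost geodesics gives the opposite inequality on $[a,b]$ for all $x'\le x+\eta$ and $y'\le y+\eta$.
\end{proof}

\begin{corollary}\label{C:cover}
Let $\pi$ be a leftmost geodesic, and let $s<a\le b<t$ be times in its domain, with $s,t\in\Q$. Then there are $x,y\in\Q$ such that $\pi=\pi_{(x,s;y,t)}$ on $[a,b]$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:coal} to $\pi|_{[s,t]}$, which is leftmost by (a).
\end{proof}

\section{The Brownian-Bessel maximization}\label{S:bessel}

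In this section we study the best way to cross a thin strip between two Brownian motions. We start with the only estimate in the paper. It controls all points where the function $H$ of \eqref{E:H} is at least $H(0,0)$, and hence the maximizers of $H$ over all boxes containing the origin.

\begin{lemma}\label{L:moments}
The set $\cA=\{(x,y):H(x,y)\ge H(0,0)\}$ is almost surely bounded, and
$$
M=\sup_{(x,y)\in\cA}\big(|y-x|+|\cS(x,y)|\big)
$$
has all moments finite.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(x,y)\ge1$. There is a random $C\ge1$ with all moments finite, depending only on $\cS$ and $B$, such that for all $x,y$,
$$
|\cS(x,y)+(x-y)^2|\le C\lambda^2,\qquad |B(x)-B(y)|\le C\lambda(1+|x-y|).
$$
The first bound is Theorem \ref{T:DOV}(iii). For the second, Gaussian tails and a union bound show that the oscillation of $B$ on $[j,j+1]$ is at most $C'\log(3+|j|)$ for all $j\in\Z$, where $C'$ has all moments finite. Now sum over the unit intervals between $x$ and $y$.

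On $\cA$, these bounds give $R(x)+R(y)+(x-y)^2\le2C\lambda^2+C\lambda(1+|x-y|)$. Since $C\lambda|x-y|\le(C^2\lambda^2+(x-y)^2)/2$, we get
\begin{equation}\label{E:level}
R(x)+R(y)+(x-y)^2/2\le4C^2\lambda^2\qquad\text{on }\cA.
\end{equation}

Three-dimensional Brownian motion started at $\xi$ hits the ball of radius $d$ around the origin with probability at most $d/|\xi|$. By the Markov property at times $\pm v$,
$$
\P\Big(\inf_{|z|\ge v}R(z)\le d\Big)\le2d\,\E R(v)^{-1}\le 2d/\sqrt v.
$$
Let $n\ge2$. If a point of $\cA$ has $\lambda\in[n,n+1)$, then one of its coordinates $z$ satisfies $|z|\ge e^n/2$, and $R(z)\le4C^2(n+1)^2$ by \eqref{E:level}. Since $C$ is independent of $R$, this has probability $O(n^2e^{-n/2})$. Therefore $\Lambda=\sup_\cA\lambda$ has all moments finite, and in particular $\cA$ is bounded. Finally, on $\cA$ we have $(x-y)^2\le8C^2\Lambda^2$ by \eqref{E:level}, and so $|\cS(x,y)|\le9C^2\Lambda^2$.
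\end{proof}

Fix $K>0$ and let $I=[-K,K]$. Let $f,g$ be two-sided Brownian motions of diffusion parameter $2$, let $\sigma$ have the law of $\cS^\e$, and take all three independent. Define
\begin{equation}\label{E:D}
D_\e=D_\e(f,\sigma,g)=\big(\e^{-2/3}(y-x),\ \e^{-1/3}\sigma(x,y)\big),
\end{equation}
where $(x,y)$ maximizes $f(x)+\sigma(x,y)+g(y)$ over $I^2$.

This maximizer is almost surely unique. Indeed, its first coordinate maximizes the sum of $f$ and an independent continuous function. The maxima of this sum over two disjoint closed rational intervals differ by the increment of $f$ across the gap plus a term independent of that increment, so they are almost surely distinct. The same applies to the second coordinate.

\begin{proposition}\label{P:brown}
Almost surely $H$ has a unique maximizer, and $|\Delta|\le M$. For every $k\in\N$ we have $\sup_\e\E|D_\e|^k<\infty$. Moreover, for all bounded measurable $\Phi$ and $\phi$,
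\begin{equation}\label{E:mix}
\E\big[\Phi(f,g)\,\phi(D_\e)\big]\to\E\Phi(f,g)\;\E\phi(\Delta)\qquad\text{as }\e\to0.
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ maximize $f+g$ on $I$, and define $\tilde R,\tilde B$ on $I-T$ by
$$
f(T+z)-f(T)=\tilde B(z)-\tilde R(z),\qquad g(T+z)-g(T)=-\tilde B(z)-\tilde R(z).
$$
Thus $-\tilde R$ and $\tilde B$ are the independent standard Brownian motions $(f+g)/2$ and $(f-g)/2$, recentered at $T$. By translation invariance, $\tilde\sigma=\sigma(T+\cdot,T+\cdot)$ has the law of $\cS^\e$ and is independent of $(f,g)$.

Take $(\beta,B,\cS)$ independent of $T$, and write $h^\e(z)=\e^{1/3}h(\e^{-2/3}z)$ for a function $h$ on $\R$. By Theorem \ref{T:DI} and Brownian scaling,
\begin{equation}\label{E:rep}
(T,\tilde R,\tilde B,\tilde\sigma)\quad\text{has the law of}\quad(T,R^\e,B^\e,\cS^\e)\quad\text{weighted by }\rho(T,R^\e),
\end{equation}
where $R^\e,B^\e$ are restricted to $I-T$. In this representation, the function maximized in \eqref{E:D}, evaluated at $(T+\e^{2/3}x,T+\e^{2/3}y)$, is a constant plus $\e^{1/3}H(x,y)$. Here $x$ and $y$ range over $J_\e=\e^{-2/3}(I-T)$.

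\medskip\noindent{\bf Uniqueness and moments.}
Since $\rho>0$, the function $H$ almost surely has a unique maximizer $(X_\e,Y_\e)$ on $J_\e^2$. Under \eqref{E:rep}, $D_\e$ becomes
$$
D'_\e=\big(Y_\e-X_\e,\ \cS(X_\e,Y_\e)\big).
$$
As $0\in J_\e$, we have $(X_\e,Y_\e)\in\cA$, and so $|D'_\e|\le M$. By the Cauchy--Schwarz inequality and Lemma \ref{L:moments},
$$
\E|D_\e|^k\le(\E\rho^2)^{1/2}(\E M^{2k})^{1/2}<\infty.
$$
The intervals $J_\e$ increase to $\R$ as $\e\downarrow0$, so $\cA\subset J_{1/n}^2$ for large $n$. Hence $H$ has a unique global maximizer, and $D'_\e=\Delta$ for all small $\e$.

\medskip\noindent{\bf The limit.}
By conditioning, we may assume that $\Phi$ depends only on $f|_I$ and $g|_I$. These are determined by $(T,\tilde R,\tilde B)$, as $f(0)=g(0)=0$. By \eqref{E:rep}, the left side of \eqref{E:mix} equals
$$
\E\big[\Psi(T,\beta^\e,B^\e)\,\phi(D'_\e)\big],
$$
where $\Psi=\rho\Phi$ is a square-integrable function that does not depend on $\e$ and has mean $\E\Phi(f,g)$. Replacing $D'_\e$ by $\Delta$ costs $o(1)$ by the Cauchy--Schwarz inequality. With $\Theta(\beta,B)=\E[\phi(\Delta)\mid\beta,B]$, it remains to show that
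$$
\E\big[\Psi(T,\beta^\e,B^\e)\,\Theta(\beta,B)\big]\to\E\Psi\;\E\Theta.
$$
This is the mixing property of Brownian scaling. The covariance between a coordinate of $(\beta^\e,B^\e)(z)$ and a coordinate of $(\beta,B)(z')$ lies in $[0,\e^{1/3}|z'|]$. These variables are jointly Gaussian and independent of $T$, so the limit holds when $\Psi,\Theta$ are bounded continuous functions of finitely many coordinates. Such functions are dense in $L^2$, and the law of $(T,\beta^\e,B^\e)$ does not depend on $\e$, so it holds in general.
\end{proof}

\section{Increments along a geodesic}\label{S:one}

Throughout this section we fix $u=(x_0,s;y_0,t)\in\Rd$ and write $\pi=\pi_u$. The goal is to transfer Proposition \ref{P:brown} to $\pi$. Call $\phi:\R^2\to\R$ \textbf{centered} if it is bounded and Borel, with $\E\phi(\Delta)=0$.

\begin{proposition}\label{P:one}
The increments of $\pi$ satisfy the following.
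\begin{enumerate}[(i)]
\item If $\phi$ is centered and $r_\e\to r\in(s,t)$ are deterministic times, then $\phi(\Delta_\e\pi(r_\e))\wto0$.
\item For each $[a,b]\subset(s,t)$, there are events $G$ of probability arbitrarily close to $1$ such that
$$
\sup_{a\le r<r+\e\le b}\E\big[\ind_G|\Delta_\e\pi(r)|^k\big]<\infty\qquad\text{for all }k\in\N.
$$
\end{enumerate}
\end{proposition}

Let $I=[-K,K]$ and $f,g$ be as in Section \ref{S:bessel}, with $f,g$ independent of $\cL$. For $r\in(s,t)$, define
\begin{equation}\label{E:profiles}
f_r(x)=\max_z\big(f(z)+\cL(z,s;x,r)\big),\qquad g_r(x)=\max_w\big(\cL(x,r;w,t)+g(w)\big).
\end{equation}
By Theorem \ref{T:DOV}(iii) and the sublinear growth of $f$ and $g$, the maximizers are bounded locally uniformly in $(x,r)$. So both profiles are continuous in $(x,r)$. For $s<r<r+\e<t$, set
$$
D_\e(r)=D_\e\big(f_r,\ \cL(\cdot,r;\cdot,r+\e),\ g_{r+\e}\big).
$$
The three arguments are independent. By Theorem \ref{T:inv} and flip symmetry, the first and last are Brownian motions up to additive constants, and these constants do not affect \eqref{E:D}. Hence $D_\e(r)$ has exactly the law of $D_\e$, for every $r$.

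\begin{lemma}\label{L:stationary}
If $\phi$ is centered and $r_\e\to r\in(s,t)$, then $\phi(D_\e(r_\e))\wto0$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $[r-\delta,r+\delta]\subset(s,t)$. For $v$ near $r$, record the data just before and just after time $v$:
\begin{align*}
\Xi^-_v&=\Big(f_{v-\delta}-f_{v-\delta}(0),\ \big(\cL(\cdot,v+\tau;\cdot,v+\tau')\big)_{-\delta\le\tau<\tau'\le0}\Big),\\
\Xi^+_v&=\Big(g_{v+\delta}-g_{v+\delta}(0),\ \big(\cL(\cdot,v+\tau;\cdot,v+\tau')\big)_{0\le\tau<\tau'\le\delta}\Big).
\end{align*}
Both are continuous in $v$ for the topology of uniform convergence on compact sets. Their laws do not depend on $v$, by Theorems \ref{T:DOV} and \ref{T:inv}. By metric composition, $f_v-f_v(0)$ and $g_v-g_v(0)$ are fixed measurable functions of $\Xi^-_v$ and $\Xi^+_v$, respectively. For the same reason, $D_\e(r_\e)$ is a function of $(\Xi^-_r,\Xi^+_r)$ when $\e$ is small.

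It is therefore enough to test against $U(\Xi^-_r,\Xi^+_r)$ with $U$ bounded and continuous. By continuity, we may test against $U(\Xi^-_{r_\e},\Xi^+_{r_\e+\e})$ instead. Now
$$
\Xi^-_{r_\e},\qquad\cL(\cdot,r_\e;\cdot,r_\e+\e),\qquad\Xi^+_{r_\e+\e}
$$
are independent. Condition on the middle object and on the profiles $f_{r_\e}-f_{r_\e}(0)$ and $g_{r_\e+\e}-g_{r_\e+\e}(0)$. This turns the test variable into a bounded function $\Phi$ of the two profiles, and $\Phi$ does not depend on $\e$. The claim follows from \eqref{E:mix}.
\end{proof}

Next, fix $[a,b]\subset(s,t)$. Let $F$ be the event that for all $a\le r<r'\le b$, the pair $(\pi(r),\pi(r'))$ is a maximizer over $I^2$ of
\begin{equation}\label{E:cross}
f_r(x)+\cL(x,r;y,r')+g_{r'}(y).
\end{equation}
For $a\le r<r+\e\le b$, we have $\Delta_\e\pi(r)=D_\e(r)$ almost surely on $F$.

\begin{lemma}\label{L:peak}
We have $\P(F\mid\cL)>0$ almost surely on the event $\{\max|\pi|\le K\}$.
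\end{lemma}

\begin{proof}
Fix a typical $\cL$ for which $\pi$ is unique and $\max|\pi|\le K$, and take $\eta$ from Lemma \ref{L:coal}. Consider the following condition on $(f,g)$.
\begin{itemize}
\item[$(*)$] For all $(x,r)\in I\times[a,b]$, the two maxima in \eqref{E:profiles} are attained at points with $|z-x_0|\le\eta$ and $|w-y_0|\le\eta$.
\end{itemize}

We first check that $(*)$ implies $F$. Let
$$
m=\max\big\{f(z)+\cL(z,s;w,t)+g(w):|z-x_0|\le\eta,\ |w-y_0|\le\eta\big\}.
$$
By $(*)$ and metric composition, \eqref{E:cross} is at most $m$ on $I^2$. If $(z,w)$ attains $m$, then $\pi_{(z,s;w,t)}$ passes through $\bar\pi(r)$ and $\bar\pi(r')$ by Lemma \ref{L:coal}. Splitting this geodesic at these two points shows that \eqref{E:cross} is at least $m$ at $(\pi(r),\pi(r'))\in I^2$. So $F$ holds.

To see that $(*)$ has positive probability, add a peak to each function:
$$
f^{(n)}(z)=f(z)+n(\eta-|z-x_0|)^+,\qquad g^{(n)}(w)=g(w)+n(\eta-|w-y_0|)^+.
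$$
When $f^{(n)}$ replaces $f$ in \eqref{E:profiles}, the points with $|z-x_0|>\eta$ still contribute at most the original $f_r(x)$. The point $x_0$ contributes $n\eta+f(x_0)+\cL(x_0,s;x,r)$. By continuity, the latter is larger throughout $I\times[a,b]$ once $n$ is large. The same goes for $g^{(n)}$.

Thus $(f^{(n)},g^{(n)})$ almost surely satisfies $(*)$ for large $n$, and so does so with positive probability for some fixed $n$. Condition $(*)$ ignores additive constants. Up to such constants, $(f^{(n)},g^{(n)})$ and $(f,g)$ have equivalent laws by the Cameron--Martin theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:one}]
For (i), choose $[a,b]\subset(s,t)$ with $r$ in its interior. Let $\kappa=\P(F\mid\cL)$ and $G=\{\kappa>1/n\}$. By Lemma \ref{L:peak}, we can make $\P G$ arbitrarily close to $1$ by taking $K$ and then $n$ large. Set $Q=\ind_{F\cap G}/\kappa$, so that $0\le Q\le n$ and $\E[Q\mid\cL]=\ind_G$. Since $Q$ vanishes off $F$, for $a\le v<v+\e\le b$ we have
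$$
\E\big[\ind_G|\Delta_\e\pi(v)|^k\big]=\E\big[Q\,|D_\e(v)|^k\big]\le n\,\E|D_\e|^k.
$$
Proposition \ref{P:brown} now gives (ii). In the same way, for bounded $\cL$-measurable $U$,
$$
\E\big[U\ind_G\,\phi(\Delta_\e\pi(r_\e))\big]=\E\big[UQ\,\phi(D_\e(r_\e))\big]\to0
$$
by Lemma \ref{L:stationary}. Letting $\P G\to1$ gives (i).
\end{proof}

\section{Asymptotic independence at two times}\label{S:two}

In this section we pass from one time to two. Fix a centered function $\phi$. For $u=(x,s;y,t)\in\Rd$, $r\in(s,t)$ and small $\e$, let
$$
Z^u_\e(r)=\phi\big(\Delta_\e\pi_u(\e\lfloor r/\e\rfloor)\big).
$$
Proposition \ref{P:one}(i) says that $Z^u_\e(r)\wto0$.

\begin{proposition}\label{P:two}
If $s<r<r'<t$, then $\E[Z^u_\e(r)Z^u_\e(r')]\to0$ as $\e\to0$.
\end{proposition}

\begin{proof}
Choose rational times with $s<s_1<r<t_1<s_2<r'<t_2<t$. Let $\cG_1,\cG_2$ be the independent $\sigma$-fields generated by $\cL$ on $[s_1,t_1]$ and $[s_2,t_2]$. Consider a pair of points $u_i=(x_i,s_i;y_i,t_i)\in\Q^4$, $i=1,2$. The geodesic $\pi_{u_i}$ is $\cG_i$-measurable, so for $U_i\in L^2(\cG_i)$,
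$$
\E\big[U_1U_2\,Z^{u_1}_\e(r)Z^{u_2}_\e(r')\big]=\E\big[U_1Z^{u_1}_\e(r)\big]\;\E\big[U_2Z^{u_2}_\e(r')\big]\to0.
$$
The products $U_1U_2$ span a dense subspace of $L^2(\cG_1\vee\cG_2)$. Hence $Z^{u_1}_\e(r)Z^{u_2}_\e(r')\wto0$.

By Corollary \ref{C:cover}, an event of probability $1$ splits into countably many disjoint events $A(u_1,u_2)$, indexed by such pairs, on which $\pi_u=\pi_{u_1}$ in a fixed neighborhood of $r$ and $\pi_u=\pi_{u_2}$ in a fixed neighborhood of $r'$. For small $\e$,
$$
\E\big[Z^u_\e(r)Z^u_\e(r')\big]=\sum_{u_1,u_2}\E\big[\ind_{A(u_1,u_2)}\,Z^{u_1}_\e(r)Z^{u_2}_\e(r')\big].
$$
Each term tends to $0$ and is bounded in absolute value by $\|\phi\|_\infty^2\,\P A(u_1,u_2)$. Dominated convergence completes the proof.
\end{proof}

\section{Variations}\label{S:variations}

We can now prove the two theorems from the introduction.

\begin{proof}[Proof of Theorem \ref{T:lln}]
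Write $\Sigma_\e(\phi)$ for the left side in the theorem. If $\phi$ is centered, then $\Sigma_\e(\phi)=\int_a^bZ^u_\e(r)\,dr+O(\e)$. By Proposition \ref{P:two} and bounded convergence,
$$
\E\Big(\int_a^bZ^u_\e(r)\,dr\Big)^2=\int_a^b\!\!\int_a^b\E\big[Z^u_\e(r)Z^u_\e(r')\big]\,dr\,dr'\to0.
$$
Adding a constant, we get the theorem for all bounded $\phi$.

For general $\phi$, let $\phi_N=\phi\,\ind(|\phi|\le N)$, so that $|\phi-\phi_N|\le\phi^2/N$. With $G$ as in Proposition \ref{P:one}(ii),
$$
\sup_\e\E\big[\ind_G|\Sigma_\e(\phi)-\Sigma_\e(\phi_N)|\big]\to0\qquad\text{as }N\to\infty.
$$
Also $\E\phi_N(\Delta)\to\E\phi(\Delta)$, since $|\Delta|\le M$ has all moments finite. As $\P G$ can be taken arbitrarily close to $1$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The constants are finite because $|\Delta|\le M$. Along a geodesic we have
\begin{equation}\label{E:weight}
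W_u(r+\e)-W_u(r)=\cL(\bar\pi_u(r);\bar\pi_u(r+\e)).
\end{equation}
Hence $V_{3/2,\e}(\pi_u|_{[a,b]})$ and $V_{3,\e}(W_u|_{[a,b]})$ are the sums $\Sigma_\e(\phi)$ for $\phi(z_1,z_2)=|z_1|^{3/2}$ and $\phi(z_1,z_2)=|z_2|^3$. By Theorem \ref{T:lln}, for fixed $u,a,b$ they converge in probability to $(b-a)\nu$ and $(b-a)\mu$.

A diagonal argument gives a deterministic sequence $\e_n\to0$ along which both limits hold almost surely for all rational $u,a,b$. Since $V_{\alpha,\e}$ increases with the interval, they then hold for rational $u$ and all real $a,b$.

Finally, take any $u=(x,s;y,t)\in\Rd$ and $[a,b]\subset(s,t)$. Choose rational $s'\in(s,a)$ and $t'\in(b,t)$. By Corollary \ref{C:cover}, there is $u'=(x',s';y',t')\in\Q^4$ with $\pi_u=\pi_{u'}$ on $[a,b]$. By \eqref{E:weight}, $W_u$ and $W_{u'}$ have the same increments there. So both limits hold for $u$ as well.
\end{proof}

\section{Open problems}

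The argument above is qualitative, and we close with two questions about making it quantitative. \DSV\ ask whether the variations converge almost surely along every fixed sequence $\e_n\to0$. A polynomial rate in Theorem \ref{T:lln} would settle this on interior intervals for geometric sequences.

\begin{problem}
Find the rate of decay of the correlations in Proposition \ref{P:two}.
\end{problem}

Our moment bound holds only on the events $G$, because we do not control how small the probability in Lemma \ref{L:peak} can be.

\begin{problem}
Estimate the lower tail of $\P(F\mid\cL)$ on $\{\max|\pi|\le K\}$, and its dependence on $[a,b]$ as this interval approaches $[s,t]$.
\end{problem}

\end{document}
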